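\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\rel}[1]{\mathbb{#1}}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Connectivity of exponential digraphs]{Connectivity of exponential digraphs in Hobby-McKenzie varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gyenizse, Mar\'oti and Z\'adori proved that a variety has a Hobby-McKenzie term if and only if the strong and the extreme components of its compatible reflexive digraphs coincide. We extend this theorem from vertices to finite configurations, and to digraphs that need not be reflexive.

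Let $\rel G$ be any digraph with a Hobby-McKenzie polymorphism, and $\rel H$ a finite connected smooth digraph of algebraic length 1. We prove that every homomorphism from $\rel H$ to $\rel G$ is connected to a constant map in $\rel G^{\rel H}$. If $\rel H$ is strongly connected, then there are directed paths both ways, and if $\rel H$ is also reflexive, then there is a symmetric path of homomorphisms. Each of these properties characterizes Hobby-McKenzie varieties. We also prove that every Hobby-McKenzie variety, locally finite or not, has a Siggers term.
\end{abstract}

\keywords{digraph; variety; connectivity; Hobby-McKenzie term; loop lemma}

\maketitle

\section{Introduction}

This article is about the ways in which a finite digraph can be mapped into a compatible digraph of a Hobby-McKenzie variety. We begin with the notions needed to describe the earlier results and ours.

Digraphs, algebras and varieties are written as $\rel G$, $\alg G$ and $\var V$, and $G$ stands for the underlying set. A digraph is {\em compatible} in $\var V$ if its vertex set carries an algebra in $\var V$ whose operations preserve the edges. Two vertices lie in the same {\em weak component} if an oriented path joins them, in the same {\em strong component} if directed paths join them both ways, and in the same {\em extreme component} if a path of double edges joins them. A digraph is {\em smooth} if it has no sources and no sinks. It has {\em algebraic length 1} if some closed oriented path uses one more edge forwards than backwards. Every reflexive digraph has both properties.

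A variety is {\em Hobby-McKenzie} if its full idempotent reduct does not interpret in the variety of semilattices. By Kearnes and Kiss \cite{KK}, these are exactly the varieties that satisfy a non-trivial congruence identity. Our starting point is the following part of the main theorem of Gyenizse, Mar\'oti and Z\'adori.

\begin{theorem}[\cite{GMZ}, cf.\ Theorem 3.5]\label{old}
A variety $\var V$ is Hobby-McKenzie if and only if every strong component of every compatible reflexive digraph in $\var V$ is an extreme component.
\end{theorem}

The {\em exponential digraph} $\rel G^{\rel H}$ has all maps from $H$ to $G$ as vertices, and $f\to g$ means that $f(x)\to g(y)$ for every edge $x\to y$ of $\rel H$. Its loops are the homomorphisms. They induce a reflexive subdigraph, which we denote by $\Hom(\rel H,\rel G)$. In the finite case, the following is known about these digraphs.

\begin{theorem}[\cite{MZ}, \cite{GMZ14}]\label{finite}
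Let $\rel G$ be a finite weakly connected digraph that is compatible in a Hobby-McKenzie variety.
\begin{enumerate}
\item If $\rel G$ is reflexive, then $\Hom(\rel G,\rel G)$ is weakly connected.
\item If $\rel G$ is smooth and has algebraic length 1, then the unary polynomials of its algebra of polymorphisms induce a weakly connected subdigraph of $\rel G^{\rel G}$.
\end{enumerate}
\end{theorem}

Our goal is a theorem in which $\rel G$ is neither reflexive, as in Theorem \ref{old}, nor finite, as in Theorem \ref{finite}. Let $\rel G$ be any compatible digraph in a Hobby-McKenzie variety, and let $\varphi$ be a homomorphism from a finite digraph $\rel H$ to $\rel G$. We prove in Theorem \ref{main} that $\varphi$ and some constant map lie in the same
\begin{itemize}
\item weak component of $\rel G^{\rel H}$, if $\rel H$ is weakly connected, smooth and of algebraic length 1;
\item strong component of $\rel G^{\rel H}$, if $\rel H$ is strongly connected and of algebraic length 1;
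\item weak component of $\Hom(\rel H,\rel G)$, if $\rel H$ is weakly connected and reflexive;
\item extreme component of $\Hom(\rel H,\rel G)$, if $\rel H$ is strongly connected and reflexive.
\end{itemize}
The forward implication of Theorem \ref{old} follows from the last statement by evaluating the path at the vertices of $\rel H$. The third statement contains Theorem \ref{finite}(1). The first is an infinite counterpart of Theorem \ref{finite}(2), though our paths need not consist of polynomials. Conversely, each of the four statements forces the variety to be Hobby-McKenzie, even when it is only assumed for undirected reflexive graphs, about which Theorem \ref{old} says nothing.

The proof depends on a new loop lemma. Barto, Kozik and Niven \cite{BKN} proved that a finite smooth digraph of algebraic length 1 with a Taylor polymorphism has a loop. Locally finite Taylor varieties have a {\em Siggers term}, that is, a term with $s(r,a,r,e)=s(a,r,e,a)$, see \cite{S} and \cite{KMM}. Kazda \cite{K2} showed that this fails for Taylor varieties in general. Ol\v s\'ak described what such a term means in an arbitrary variety.

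\begin{theorem}[\cite{O1}, \cite{O2}]\label{olsak}
Suppose that $\var V$ satisfies an identity $s(x_1,\dots,x_m)=s(y_1,\dots,y_m)$, where $x_i$ and $y_i$ are distinct variables for each $i$. Then $\var V$ has a Siggers term, and every compatible strongly connected digraph of algebraic length 1 in $\var V$ has a loop.
\end{theorem}

He also verified the hypothesis in special cases, such as varieties with a near unanimity term. We show that it holds in every Hobby-McKenzie variety, so in particular in every congruence modular variety. The proof of Theorem \ref{main} uses none of Theorems \ref{old}--\ref{olsak}, and it includes a short new proof of Theorem \ref{old}.

Section 2 collects notation and three combinatorial lemmas. In Section 3, we prove the main theorem, derive two corollaries, and give examples that show the role of the hypotheses. Section 4 is a summary.

\section{Preliminaries}

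We write $[n]=\{1,\dots,n\}$. For an $n$-ary term $t$ and $I\subseteq[n]$, let $t_I(x,y)$ be the binary term obtained by putting $x$ in the positions of $I$ and $y$ in all other positions. An idempotent $n$-ary term $t$ is a {\em Hobby-McKenzie term} of $\var V$ if for each $i\in[n]$ there are $I,J\subseteq[n]$ such that
\[
I\cap[i]=\emptyset,\qquad i\in J,\qquad \var V\models t_I(x,y)=t_J(x,y).
\]
A variety is Hobby-McKenzie if and only if it has such a term, see Lemma 9.5 in \cite{HM} and Theorem A.2 in \cite{KK}. These identities enter our proofs only through the next lemma.

\begin{lemma}\label{ideal}
Let $t$ be an $n$-ary Hobby-McKenzie term of $\var V$, and let $\mathcal I$ be a family of subsets of $[n]$ that contains $\emptyset$ and is closed under subsets and unions. Suppose that whether $I\in\mathcal I$ depends only on the term $t_I$ modulo the identities of $\var V$. Then $[n]\in\mathcal I$.
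\end{lemma}
\begin{proof}
The family consists of all subsets of some $M\subseteq [n]$. If $M\neq[n]$, let $i$ be the largest element of $[n]\setminus M$. In the identity for $i$ we have $I\subseteq M$ and $J\not\subseteq M$, a contradiction.
\end{proof}

Paths may repeat vertices. We write $u\to^k v$, and call $v$ a {\em $k$-step out-neighbor} of $u$, if there is a directed path of length $k$ from $u$ to $v$. We write $u\approx v$ if $u\to^k v$ and $v\to^k u$ for all large enough $k$. The relation $\approx$ is symmetric, transitive, and preserved by polymorphisms. It is the full relation in every strongly connected digraph of algebraic length 1, see Section 2 of \cite{O3}.

If $\rel G$ is compatible in $\var V$, then so are $\rel G^{\rel H}$ and $\Hom(\rel H,\rel G)$, with the pointwise operations. In a compatible reflexive digraph, the partitions into weak, strong and extreme components are congruences. In an idempotent algebra, every congruence block is a subalgebra.

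The following fact is well known.

\begin{lemma}\label{fence}
Let $\rel H$ be a finite weakly connected smooth digraph of algebraic length 1. Let $\lambda_k$ be the equivalence generated by the pairs of vertices that have a common $k$-step out-neighbor. Then $\lambda_k=H^2$ for some $k$.
\end{lemma}
\begin{proof}
As there are no sinks, the $\lambda_k$ increase, so they stabilize at some $\lambda$. As there are no sources, $x\to x'$, $y\to y'$ and $x'\mathrel{\lambda_k}y'$ imply $x\mathrel{\lambda_{k+1}}y$. Thus each vertex of $\rel H/\lambda$ has exactly one in-neighbor and at least one out-neighbor. By finiteness, $\rel H/\lambda$ is a disjoint union of directed cycles. It is connected and has algebraic length 1, so it is a single loop.
\end{proof}

A binary relation $R$ is {\em rectangular} if $(u,v'),(u',v'),(u',v)\in R$ implies $(u,v)\in R$. A digraph is {\em totally rectangular} if $\to^k$ is rectangular for every $k\ge1$. In a smooth totally rectangular digraph, having a common $k$-step out-neighbor is the same as having the same $k$-step out-neighbors, so it is an equivalence. The quotient construction in the next proof comes from the theory of Maltsev digraphs, see \cite{K1} and \cite{CEJN}.

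\begin{lemma}\label{rect}
Let $\rel L$ and $\rel H$ be smooth digraphs with $\rel L$ totally rectangular, let $k\geq 0$, and let $f_0\to f_1\to\cdots$ be an infinite directed path in $\rel L^{\rel H}$. Suppose that for each $i$, any two vertices of $f_i(H)$ have a common $k$-step out-neighbor. Then $f_0\to^k g$ for some constant map $g$.
\end{lemma}
\begin{proof}
We use induction on $k$. If $k=0$, then $f_0$ is constant. Let $k\geq1$. Let $\rel L'$ and $\rel H'$ be the quotients of $\rel L$ and $\rel H$ by the equivalences generated by having a common out-neighbor, and write $\bar u$ for the block of $u$. Both quotients are smooth. The members of a block of $\rel L$ have the same out-neighbors. Hence, by induction on $j\geq0$, for every edge $v\to z$ of $\rel L$,
\[
\bar u\to^j\bar v\text{ in }\rel L'\quad\Longleftrightarrow\quad u\to^{j+1}z\text{ in }\rel L .
\]
It follows that $\rel L'$ is totally rectangular. It also follows that if $u$ and $u'$ have a common $k$-step out-neighbor, then their blocks have a common $(k-1)$-step out-neighbor.

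If $x$ and $x'$ have a common out-neighbor $y$ in $\rel H$, then $f_{i+1}(y)$ is a common out-neighbor of $f_i(x)$ and $f_i(x')$. So $f_i$ induces a map $f_i'\colon H'\to L'$, and $f_i'\to f_{i+1}'$. By the induction hypothesis, there is a directed path $f_0'=g_0'\to\dots\to g_{k-1}'$ with $g_{k-1}'$ constant. Extend it by a constant map $g'_k$.

For each edge $A\to B$ of $\rel L'$, choose $e(A,B)\in B$ that is an out-neighbor of all members of $A$. For $x\in H$, let $x^-\in H'$ be the block that contains the in-neighbors of $x$. Put $g_0=f_0$ and
\[
g_i(x)=e\bigl(g'_{i-1}(x^-),\,g'_i(\bar x)\bigr)\qquad(1\le i\le k).
\]
Then $g_i(x)\in g_i'(\bar x)$ for $0\le i\le k$. If $x\to y$, then $y^-=\bar x$, and hence $g_i(x)\to g_{i+1}(y)$ for $i<k$. Thus $g_0\to\dots\to g_k$, and $g_k$ is constant.
\end{proof}

\section{Main results}

Up to and including Lemma \ref{smooth}, $\var V$ is a variety whose only basic operation is an $n$-ary Hobby-McKenzie term $t$. In particular, $\var V$ is idempotent. This is no restriction, since compatibility passes to reducts.

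We first produce an identity as in Theorem \ref{olsak}. The tuples in the proof are modeled on the hypothesis of Ol\v s\'ak's local loop lemma \cite{O3}. The new point is that they define a family to which Lemma \ref{ideal} applies.

\begin{lemma}\label{loop}
There are an $m$-ary term $s$ and maps $\alpha,\beta\colon[m]\to[\ell]$, for some $m$ and $\ell$, such that $\alpha(i)\neq\beta(i)$ for all $i$, and $\var V$ satisfies
\begin{equation}\label{eq:s}
s(x_{\alpha(1)},\dots,x_{\alpha(m)})=s(x_{\beta(1)},\dots,x_{\beta(m)}).
\end{equation}
\end{lemma}
\begin{proof}
Let $\alg F$ be the free algebra on an infinite set $X$. Let $\sim$ be the symmetric compatible relation generated by the pairs of distinct elements of $X$. It suffices to find $w\in F$ with $w\sim w$. By idempotency, $a\sim a'$ whenever $a$ and $a'$ can be written in disjoint sets of generators.

Call $I\subseteq[n]$ {\em good} if there is a {\em witness} $u\in F^n$ such that $t(u)\sim u_i$ for all $i\in I$. The empty set is good, and so are the subsets of a good set.

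We claim that $I$ is good if and only if $t_I(a,z)\sim a$ for some $a,z\in F$. The latter condition clearly provides a witness. Conversely, let $u$ be a witness, $a=t(u)$, and $z$ a generator that does not occur in $u$. Then $a\sim u_i$ for $i\in I$, and $z\sim u_i$ for all $i$. So $t_I(a,z)\sim t(u)=a$. Thus goodness of $I$ depends only on $t_I$.

Now let $I$ and $J$ be good. By renaming generators, we may choose witnesses $u$ and $v$ for them in disjoint sets of generators. Let $z$ be a further generator, and put
\[
w_i=t(u)\ \ (i\in I),\qquad w_i=t(v)\ \ (i\in J\setminus I),\qquad w_i=z\ \ (i\notin I\cup J).
\]
We have $w_i\sim u_i$ for every $i$: for $i\in I$ by the choice of $u$, and otherwise by disjointness. In the same way, $w_i\sim v_i$ for every $i$. Hence $t(w)\sim t(u)$ and $t(w)\sim t(v)$, so $w$ is a witness for $I\cup J$.

By Lemma \ref{ideal}, $[n]$ is good. If $u$ is a witness for it, then $t(u)=t(t(u),\dots,t(u))\sim t(u)$.
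\end{proof}

Fix $s,\alpha,\beta$ as above. For $j\in[\ell]$, let $I_j=\alpha^{-1}(j)$ and $J_j=\beta^{-1}(j)$. These two sets are disjoint, and by \eqref{eq:s} we may define
\[
b_j(x,y)=s_{I_j}(x,y)=s_{J_j}(x,y).
\]
For any compatible binary relation $R$ and any $j\in[\ell]$,
\begin{equation}\label{eq:close}
(u,v'),(u',v'),(u',v)\in R\quad\Longrightarrow\quad\bigl(b_j(u,u'),\,b_j(v,v')\bigr)\in R .
\end{equation}
To see this, apply $s$ to the pair $(u,v')$ on $I_j$, the pair $(u',v)$ on $J_j$, and the pair $(u',v')$ elsewhere. So the polynomials given by $b_j$ repair a failure of rectangularity. The difficulty is that they may also collapse the configuration under study, and the next lemmas prevent this.

Lemmas \ref{join} and \ref{corner} are close to results in the rectangulation theory of Kearnes and Kiss \cite{KK}. We give direct proofs of the forms that we need.

\begin{lemma}\label{join}
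Let $a\neq c$ be elements of $\alg A\in\var V$. Then $\alg A$ has an $\ell$-ary polynomial $P$ such that
\[
P(a,c,\dots,c)=P(c,a,c,\dots,c)=\dots=P(c,\dots,c,a)\neq P(c,\dots,c).
\]
\end{lemma}
\begin{proof}
It suffices to find a binary polynomial of this kind for every pair of distinct elements. Indeed, suppose that $P$ works for $(a,c)$ with the two values $a'\neq c'$, and that the binary $p$ works for $(a',c')$. Then $p(P(\mathbf x),P(\mathbf y))$ works for $(a,c)$ and has twice the arity. Surplus variables can be set to $c$.

Call $(a,c)$ {\em flat} if $p(a,c)=p(c,a)$ implies $p(a,c)=p(c,c)$ for all binary polynomials $p$. Let $\mathcal I(a,c)=\{I\colon t_I(c,a)=a\}$. If $(a,c)$ is flat, then $\mathcal I(a,c)$ is closed under unions. For $I,J\in\mathcal I(a,c)$, this follows by using the polynomial obtained from $t$ by putting $x$ on $I\setminus J$, $y$ on $J\setminus I$, $c$ on $I\cap J$, and $a$ elsewhere.

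Suppose that $(a,c)$ is flat and $a\neq c$. Then $[n]\notin\mathcal I(a,c)$. So by Lemma \ref{ideal}, there are $I\subseteq K$ with $K\in\mathcal I(a,c)$ and $I\notin\mathcal I(a,c)$. Let $q(x,y)$ be $t$ with $x$ on $I$, $y$ on $K\setminus I$, and $a$ elsewhere. Then $q(a,a)=q(c,c)=a$, and $d=q(c,a)\neq a$. The unary polynomials $v(x)=q(x,a)$ and $u(x)=q(c,x)$ send $(a,c)$ to $(a,d)$ and to $(d,a)$, respectively.

Substituting $v$ into binary polynomials shows that $(a,d)$ is flat. So $\mathcal I(a,d)$ is closed under unions. It is also closed under subsets. Let $I'\subseteq K'\in\mathcal I(a,d)$, and let $r(x,y)$ be $t$ with $x$ on $I'$, $y$ on $K'\setminus I'$, and $a$ elsewhere. Then $p(x,y)=r(v(x),u(y))$ satisfies $p(a,c)=p(c,a)=a$. Hence $t_{I'}(d,a)=p(c,c)=a$. Now Lemma \ref{ideal} gives $d=a$, a contradiction.
\end{proof}

We can now reprove the forward implication of Theorem \ref{old}. For a map $f\colon H\to G$, put $E(f)=\{(x,y)\colon f(x)\to f(y)\}$.

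\begin{corollary}[\cite{GMZ}]\label{se}
Every strong component of a compatible reflexive digraph $\rel G$ in $\var V$ is an extreme component.
\end{corollary}
\begin{proof}
Let $\varepsilon$ be the extreme congruence. If the claim fails, then there is a homomorphism $f$ from a directed cycle $\rel H$ to $\rel G$ whose image is not contained in an $\varepsilon$-block. Choose such an $f$ with $E(f)$ maximal. As $E(f)\neq H^2$ and $\rel H$ is strongly connected, $E(f)$ is not transitive. So there are $x,y,z\in H$ with $f(x)\to f(y)\to f(z)$ and $f(x)\not\to f(z)$.

Let $c=f(y)$, and take $a\in f(H)$ with $(a,c)\notin\varepsilon$. Apply Lemma \ref{join} in $\alg G/\varepsilon$, and lift the result to a polynomial $P$ of $\alg G$. Let $h_j(w)=P(c,\dots,w,\dots,c)$, with $w$ in position $j$, and let
\[
h=s(h_{\alpha(1)},\dots,h_{\alpha(m)})=s(h_{\beta(1)},\dots,h_{\beta(m)}).
\]
Polynomials preserve the edges of a reflexive digraph, so $E(hf)\supseteq E(f)$. For $i\neq j$ we have $h_i(f(x))\to h_j(f(z))$, and therefore $(x,z)\in E(hf)$. Finally, $h(a)\mathrel{\varepsilon}P(a,c,\dots,c)$ and $h(c)=P(c,\dots,c)$, so $(h(a),h(c))\notin\varepsilon$. This contradicts the choice of $f$.
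\end{proof}

\begin{lemma}\label{corner}
Let $\theta,\eta,\eta'$ be congruences of an algebra in $\var V$ with $\eta\wedge\eta'\le\theta$. Suppose that $p\mathrel\eta q$, $r\mathrel\eta w$, $p\mathrel{\eta'}r$ and $q\mathrel{\eta'}w$. If $p,q,r$ lie in one $\theta$-block, then $w$ lies in this block too.
\end{lemma}
\begin{proof}
Let $u_I=t_I(p,w)$. Let $e(I,J)$ be the value of $t$ with $p$ on $I\cap J$, $q$ on $I\setminus J$, $r$ on $J\setminus I$, and $w$ elsewhere. The $\eta$-block of $e(I,J)$ depends only on $I$, and its $\eta'$-block depends only on $J$. Moreover, $e(I,J)\mathrel\theta u_{I\cup J}$.

Consider $e=t_J\bigl(e(I,[n]),e(I,\emptyset)\bigr)$. Both arguments are $\eta$-related to $e(I,J)$, so $e\mathrel\eta e(I,J)$. They are $\eta'$-related to $p$ and $w$, respectively, so $e\mathrel{\eta'}t_J(p,w)=e(J,J)\mathrel{\eta'}e(I,J)$. Therefore
\[
u_{I\cup J}\mathrel\theta e(I,J)\mathrel\theta e\mathrel\theta t_J(p,u_I).
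\]
In particular, if $u_I\mathrel\theta w$, then $u_{I\cup J}\mathrel\theta u_J$ for every $J$. This shows that $\{I\colon u_I\mathrel\theta w\}$ is closed under unions and under subsets. By Lemma \ref{ideal}, $p=u_{[n]}\mathrel\theta w$.
\end{proof}

The next lemma is our main tool. It takes the place of the semidistributivity arguments used for finite digraphs in \cite{MZ} and \cite{GMZ14}.

\begin{lemma}\label{descent}
Let $\theta,\eta_1,\dots,\eta_r$ be congruences of $\alg S\in\var V$ with $\eta_1\wedge\dots\wedge\eta_r\le\theta$. Let $Z$ be a $\theta$-block that meets every block of every $\eta_i$. If $Z\neq S$, then there is a non-empty set $W\subseteq S\setminus Z$ such that for all $f\in W$ and $c\in Z$, we have $b_j(f,c)\in W$ for some $j\in[\ell]$.
\end{lemma}
\begin{proof}
Let $\mu_0=S^2$ and $\mu_k=\eta_1\wedge\dots\wedge\eta_k$. Let $Z_k$ be the block of $\theta_k=\theta\vee\mu_k$ that contains $Z$. Then $S=Z_0\supseteq\dots\supseteq Z_r=Z$, so $Z_{k-1}\neq Z_k$ for some $k$. Put
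\[
W=\{f\in S\setminus Z_k\colon f\mathrel{\mu_{k-1}}f'\text{ for some }f'\in Z_k\}.
\]
If $W$ were empty, then $Z_k$ would be a union of $\mu_{k-1}$-blocks as well as of $\theta$-blocks, and so it would equal $Z_{k-1}$. Thus $W\neq\emptyset$.

Let $f\in W$ and $c\in Z$. Choose $f'\in Z_k$ and $f''\in Z$ with $f\mathrel{\mu_{k-1}}f'$ and $f\mathrel{\eta_k}f''$. We claim that the family of sets $I\subseteq[m]$ with $s_I(f,c)\in Z_k$ is closed under disjoint unions. Let $I$ and $J$ be disjoint members. Let $p(x,y)$ be $s$ with $x$ on $I$, $y$ on $J$, and $c$ elsewhere. Since $f'$, $f''$ and $c$ are $\theta_k$-related, $Z_k$ contains $p(f',f'')$, $p(f,f'')$ and $p(f',f)$. Lemma \ref{corner}, applied with $\mu_{k-1}\wedge\eta_k\le\theta_k$, gives $s_{I\cup J}(f,c)=p(f,f)\in Z_k$. This proves the claim.

The sets $I_j$ are pairwise disjoint with union $[m]$, and $s_{[m]}(f,c)=f\notin Z_k$. Hence $b_j(f,c)\notin Z_k$ for some $j$. As $b_j(f,c)\mathrel{\mu_{k-1}}b_j(f',c)\in Z_k$, we obtain $b_j(f,c)\in W$.
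\end{proof}

We apply Lemma \ref{descent} first to reflexive and then to smooth digraphs.

\begin{lemma}\label{refl}
Let $\rel G$ be compatible in $\var V$, $\rel H$ a finite reflexive digraph, and $\varphi\colon\rel H\to\rel G$ a homomorphism.
\begin{enumerate}
\item If $\rel H$ is weakly connected, then the weak component of $\varphi$ in $\Hom(\rel H,\rel G)$ contains a constant map.
\item If $\rel H$ is strongly connected, then so does the extreme component of $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The loops of $\rel G$ form a subalgebra that contains $\varphi(H)$, so we may assume that $\rel G$ is reflexive. By passing to a component, we may also assume that $\rel G$ is weakly connected in (1) and strongly connected in (2). Let $\rel M=\Hom(\rel H,\rel G)$. We identify the vertices of $\rel G$ with the constant maps.

(1) Let $\alg S$ be the algebra of edges $(f,g)$ of $\rel M$. Two edges are $\theta$-related if they lie in the same weak component, and $\eta_x$-related, for $x\in H$, if their first members agree at $x$. The edges of $\rel G$ lie in one $\theta$-block $Z$, and the hypotheses of Lemma \ref{descent} hold. We need to show that $Z=S$.

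Otherwise, choose $(f,g)\in W$ for which $E=\{(x,y)\colon f(x)\to g(y)\}$ is maximal. Suppose that $(x,y'),(x',y'),(x',y)\in E$. Then $(f(x'),g(y'))\in Z$, so for some $j$,
\[
\bigl(b_j(f,f(x')),\,b_j(g,g(y'))\bigr)\in W.
\]
The relation associated with this pair contains $E$, and by \eqref{eq:close} it contains $(x,y)$. By maximality, $(x,y)\in E$. So $E$ is rectangular. It is also reflexive, and hence it is an equivalence. Since it contains the edges of $\rel H$, we get $E=H^2$. Thus $f$ has an edge to the constant map $g(y)$ for any $y\in H$, and $(f,g)\in Z$, a contradiction.

(2) Let $\alg S$ be the algebra on $M$, $\theta$ its extreme congruence, and $\eta_x$ the kernel of evaluation at $x$. By Corollary \ref{se}, the constant maps lie in one $\theta$-block $Z$. Suppose that $Z\neq S$, and choose $f\in W$ with $E(f)$ maximal. Let $f(x)\to f(y)\to f(z)$. For some $j$, the map $b_j(f,f(y))$ is in $W$. Its relation contains $E(f)$, and by \eqref{eq:close} with $u'=v'=f(y)$ it contains $(x,z)$. So $E(f)$ is transitive, and hence $E(f)=H^2$. Then a double edge joins $f$ to the constant map $f(y)$, and $f\in Z$, a contradiction.
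\end{proof}

In the absence of loops, polynomials do not preserve edges. We get around this by letting their constants move along a directed path.

\begin{lemma}\label{smooth}
Let $\rel G$ be compatible in $\var V$, $\rel H$ a finite smooth digraph of algebraic length 1, and $\varphi\colon\rel H\to\rel G$ a homomorphism.
\begin{enumerate}
\item If $\rel H$ is weakly connected, then the weak component of $\varphi$ in $\rel G^{\rel H}$ contains a constant map.
\item If $\rel H$ is strongly connected, then so does the strong component of $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the vertices and the edges of $\rel G$ are generated by the images of the vertices and the edges of $\rel H$. Then $\rel G$ is countable and smooth.

A {\em track} is a two-way infinite directed path $f=(f_i)_{i\in\mathbb Z}$ in $\rel G^{\rel H}$. The tracks form an algebra in $\var V$, and $(\dots,\varphi,\varphi,\dots)$ is a track. We call a track {\em basic} if all its members are constant maps. So the basic tracks are just the two-way infinite directed paths of $\rel G$. By smoothness, any finite directed path of $\rel G$, placed at any position, extends to a basic track. We define an algebra $\alg S$ and a congruence $\theta$ separately in the two cases.

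In case (1), let $\alg S$ be the algebra of all tracks. Let $\theta$ be the join of the congruences
\[
\{(f,g)\colon f_0=g_0\}\quad\text{and}\quad\{(f,g)\colon f_i=g_i\text{ for all large }i\}.
\]
If $x,y\in H$ have a common $k$-step out-neighbor, then there are eventually equal basic tracks $c,d$ with $c_0=\varphi(x)$ and $d_0=\varphi(y)$. So by Lemma \ref{fence}, the basic tracks with $c_0\in\varphi(H)$ lie in one $\theta$-block $Z$. Since $Z$ is a subalgebra and $\varphi(H)$ generates $\alg G$, every vertex of $\rel G$ is $c_0$ for some basic track $c\in Z$. Hence $Z$ contains all basic tracks.

In case (2), let $\alg S$ be the algebra of tracks $f$ with $f_0\approx f_0$ in $\rel G^{\rel H}$, and let $f\mathrel\theta g$ mean that $f_0\approx g_0$. The relation $\approx$ is full on $\rel H$, and so, by idempotency, it is full on $\rel G$. Hence the basic tracks again lie in one $\theta$-block $Z$.

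In both cases, it suffices to show that $Z=S$. Also, in both cases:
\begin{itemize}
\item[$(*)$] if $f\in S$, and $\rel G^{\rel H}$ has directed paths from $f_0$ to a constant map and from a constant map to $f_0$, then $f\in Z$.
\end{itemize}
Indeed, in case (1), the first path gives a track that agrees with $f$ at $0$ and eventually agrees with a basic track. In case (2), we use that any two constant maps are $\approx$-related.

Suppose that $Z\neq S$. Apply Lemma \ref{descent} with the congruences $\eta_x=\{(f,g)\colon f_0(x)=g_0(x)\}$, $x\in H$, to obtain a set $W$.

Let $\rel L$ be the digraph on $G\times\mathbb Z$ whose edges are $(v,i)\to(v',i+1)$ for $v\to v'$ in $\rel G$. A track $f$ determines the directed path $(\hat f_i)_{i\in\mathbb Z}$ in $\rel L^{\rel H}$, where $\hat f_i(x)=(f_i(x),i)$. For a basic track $c$ and $j\in[\ell]$, the map
\[
h_{c,j}(v,i)=(b_j(v,c_i),i)
\]
is an endomorphism of $\rel L$. It carries the path of $f$ to the path of $b_j(f,c)$.

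A {\em zigzag} consists of a number $k\geq1$ and vertices $u,u',v',v$ of $\rel L$ with $u\to^kv'$, $u'\to^kv'$ and $u'\to^kv$. It is {\em closed} if $u\to^kv$. Given a zigzag and $f\in W$, take a basic track $c$ that extends a directed path from $u'$ to $v'$, at the positions given by the second coordinates. Choose $j$ with $b_j(f,c)\in W$. By \eqref{eq:close} for the relation $\to^k$, the image of the zigzag under $h_{c,j}$ is closed.

Iterating this step, we get tracks $f^{(0)},f^{(1)},\ldots\in W$ and endomorphisms $h_1,h_2,\dots$ of $\rel L$ with $\hat f^{(r)}_i=h_r\hat f^{(r-1)}_i$ for all $i$. There are only countably many pairs consisting of a number $r\geq 0$ and a zigzag. So we can schedule the steps in such a way that for each such pair, the image of the zigzag under $h_{r'}\cdots h_{r+1}$ is closed for some $r'>r$.

Let $\rel L_\infty$ be the direct limit of the sequence
\[
\rel L\xrightarrow{\ h_1\ }\rel L\xrightarrow{\ h_2\ }\rel L\xrightarrow{\ h_3\ }\cdots .
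\]
Thus two vertices are equal, or form an edge, in $\rel L_\infty$ if and only if their representatives do so at some stage. This digraph is smooth, and by the scheduling it is totally rectangular. The maps $\hat f_i^{(r)}$ induce maps $g_i\colon H\to L_\infty$ that do not depend on $r$, and $g_i\to g_{i+1}$ for all $i$.

Take $k$ from Lemma \ref{fence}. If $x$ and $y$ have a common $k$-step out-neighbor in $\rel H$, then so do $g_i(x)$ and $g_i(y)$ in $\rel L_\infty$, where this relation is an equivalence. So any two vertices of $g_i(H)$ have a common $k$-step out-neighbor. By Lemma \ref{rect}, there is a directed path from $g_0$ to a constant map. Reversing all edges, the same argument gives a directed path from a constant map to $g_0$.

Since $H$ is finite, these two paths involve finitely many vertices and edges of $\rel L_\infty$. So they are already present at some stage $r$. Projecting from $\rel L$ to $\rel G$, we see that $f^{(r)}$ satisfies the hypothesis of $(*)$. Hence $f^{(r)}\in Z$, contrary to $f^{(r)}\in W$.
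\end{proof}

From now on, $\var V$ is an arbitrary variety. Let $\rel O$ be the reflexive symmetric 4-cycle on $\mathbb Z_4$.

\begin{theorem}\label{main}
For any variety $\var V$, the following are equivalent. In {\rm(2)--(5)}, $\rel G$ ranges over all compatible digraphs in $\var V$, $\rel H$ over all finite digraphs, and $\varphi$ over all homomorphisms from $\rel H$ to $\rel G$.
\begin{enumerate}
\item $\var V$ is a Hobby-McKenzie variety.
\item If $\rel H$ is weakly connected, smooth and of algebraic length 1, then the weak component of $\varphi$ in $\rel G^{\rel H}$ contains a constant map.
\item If $\rel H$ is strongly connected and of algebraic length 1, then the strong component of $\varphi$ in $\rel G^{\rel H}$ contains a constant map.
\item If $\rel H$ is weakly connected and reflexive, then the weak component of $\varphi$ in $\Hom(\rel H,\rel G)$ contains a constant map.
\item If $\rel H$ is strongly connected and reflexive, then the extreme component of $\varphi$ in $\Hom(\rel H,\rel G)$ contains a constant map.
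\item For every compatible reflexive symmetric digraph $\rel G$ in $\var V$, every homomorphism from $\rel O$ to $\rel G$ is connected to a constant map in $\rel G^{\rel O}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas \ref{refl} and \ref{smooth}, (1) implies (2)--(5). Each of these implies (6).

For $(6)\Rightarrow(1)$, suppose that $\var V$ is not Hobby-McKenzie. Then there is a clone homomorphism from the idempotent terms of $\var V$ to the terms of semilattices. It sends each idempotent term $r$ to the meet of the variables in a non-empty set $\xi(r)$ of positions.

Let $\alg F\in\var V$ be the free algebra on $O$. Let $\rel F$ be the digraph on $F$ whose edge relation is generated by the edges of $\rel O$. It is compatible, reflexive and symmetric. Let $F_{\id}$ be the set of values of idempotent terms on the generators. On this set,
\[
\sigma(r(u_1,\dots,u_k))=\{u_i\colon i\in\xi(r)\}\qquad(u_1,\dots,u_k\in O)
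\]
is well defined. Every edge of $\rel F$ has the form $r(u_1,\dots,u_k)\to r(v_1,\dots,v_k)$ with $u_i\to v_i$ in $\rel O$. If one end is in $F_{\id}$, then identifying all generators shows that $r$ is idempotent. In that case both ends are in $F_{\id}$, and each element of the $\sigma$-value of one end is adjacent to some element of the $\sigma$-value of the other.

Call $f\colon O\to F$ {\em rigid} if $f(y)\in F_{\id}$ and $\sigma(f(y))=\{y\}$ for all $y\in O$. The inclusion map is a rigid homomorphism. Let $g$ be adjacent to a rigid map $f$. Then $g(y)$ is adjacent to $f(y-1)$, $f(y)$ and $f(y+1)$. So $g(y)\in F_{\id}$, and $\sigma(g(y))$ consists of common neighbors of $y-1$, $y$ and $y+1$ in $\rel O$. The only such vertex is $y$, so $g$ is rigid. No constant map is rigid, and thus (6) fails.
\end{proof}

The first corollary says that the constant map in item (3) may be taken to be a loop.

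\begin{corollary}\label{siggers}
Every Hobby-McKenzie variety has an idempotent Siggers term. In each of its compatible digraphs, every strong component of algebraic length 1 contains a loop.
\end{corollary}
\begin{proof}
Pass to the full idempotent reduct. A strong component of algebraic length 1 is a block of $\approx$, so it is a subalgebra. Now apply Lemma \ref{loop} and Theorem \ref{olsak}.
\end{proof}

Theorem \ref{old} says that the simplicial complex in the next corollary is connected. For a related result on finite structures, see Larose \cite{L}.

\begin{corollary}
Let $\rel C$ be a strong component of a compatible reflexive digraph in a Hobby-McKenzie variety. Consider the simplicial complex whose faces are the finite subsets of $C$ in which any two vertices are joined by a double edge. This complex is contractible.
\end{corollary}
\begin{proof}
By Corollary \ref{se}, each finite subcomplex lies in the complex of a finite connected reflexive symmetric subdigraph $\rel H$ of $\rel C$. By Theorem \ref{main}(5), a symmetric path in $\Hom(\rel H,\rel C)$ joins the inclusion to a constant map. If $f\leftrightarrow g$ and $X$ is a face in $\rel H$, then $f(X)\cup g(X)$ is a face. So $f$ and $g$ are homotopic simplicial maps. Therefore all homotopy groups vanish, and Whitehead's theorem applies.
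\end{proof}

Finally, we show that the hypotheses are needed. Note that a variety is Hobby-McKenzie if it has idempotent terms $d$ and $w$ with
\begin{equation}\label{eq:dw}
\begin{gathered}
d(x,x,y)=d(x,y,x)=x,\\
d(x,y,y)=w(y,x,x)=w(x,y,x)=w(x,x,y).
\end{gathered}
\end{equation}
Indeed, in semilattices the first line forces $d$ to be the first projection, and then $w$ would be a majority term. Any majority term $w$ satisfies \eqref{eq:dw} together with the first projection.

\begin{proposition}\label{sharp}
Let $\rel G$ range over the digraphs that are compatible in some Hobby-McKenzie variety.
\begin{enumerate}
\item[(a)] For a finite smooth $\rel H$, the conclusion of Theorem \ref{main}(2) holds for all $\rel G$ and $\varphi$ only if $\rel H$ is weakly connected and of algebraic length 1. The conclusion of (3) holds only if $\rel H$ is also strongly connected.
\item[(b)] None of (2)--(5) extends to infinite $\rel H$.
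\item[(c)] Neither (4) nor (5) extends to strongly connected $\rel H$ of algebraic length 1. In fact, two loops of a strongly connected $\rel G$ may be joined by an edge and yet by no symmetric path.
\item[(d)] A loopless $\rel G$ may contain a finite weakly connected smooth digraph of algebraic length 1. So Corollary \ref{siggers} does not extend to smooth digraphs.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Suppose that $\rel H$ is disconnected or does not have algebraic length 1. Then it has a non-constant homomorphism $\varphi$ to two disjoint loops or to a loopless directed cycle. These digraphs have majority polymorphisms, and by smoothness $\varphi$ has no neighbor other than itself.

If $\rel H$ is weakly but not strongly connected, let $\rel G$ be the reflexive chain $0\le 1$. Let $\varphi$ be $1$ on a strong component that no edge leaves, and $0$ elsewhere. Each of the two values is taken on a whole directed cycle. So the only constant that can be reached from $\varphi$ is $1$, and the only constant from which $\varphi$ can be reached is $0$.

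(b) Let $\rel H=\rel G$ be the reflexive symmetric path on $\mathbb Z$, which is preserved by the median. Every map in the weak component of the identity is at a bounded distance from the identity.

(c) Let $G=\{0,1\}^3$, and let $(p,a,b)\to(p',a',b')$ if $b=a'$, and either $b=1$ or $p\le p'$. On the first coordinate, let $d$ be the first projection and $w$ the majority operation. On the other two, let $d=x\vee(y\wedge z)$ and $w=x\vee y\vee z$. Then \eqref{eq:dw} holds. Both operations preserve the edges. Indeed, if a value of $d$ has last coordinate $0$, then so does its first argument, and if a value of $w$ has last coordinate $0$, then so do all its arguments.

The paths $(p,a,b)\to(p,b,1)\to(p',1,a')\to(p',a',b')$ show that $\rel G$ is strongly connected. There is an edge from the loop $(0,0,0)$ to the loop $(1,0,0)$, but no double edge joins $(1,0,0)$ to another vertex. Moreover, no edge joins a loop $(p,0,0)$ to a loop $(p',1,1)$. Evaluating at loops, we see that the conclusions of (4) and (5) fail for the identity map of $\rel G$.

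(d) Let $G=\mathbb Z_2\times\mathbb Q$, and let $(i,q)\to(i',q')$ if $q<q'$, or if $q=q'$ and $i\neq i'$. There are no loops, and $\mathbb Z_2\times\{0,1\}$ induces a weakly connected smooth digraph of algebraic length 1. On $\mathbb Z_2$, let $d$ be the first projection and $w$ the majority operation. On $\mathbb Q$, let
\[
d(x,y,z)=\tfrac13\bigl(2x+\operatorname{med}(x,y,z)\bigr),\qquad w(x,y,z)=\tfrac13(x+y+z).
\]
Then \eqref{eq:dw} holds. Apply $d$ or $w$ to three edges. The rational coordinate cannot decrease. If it stays the same, then the first edge (for $d$), or each of the three edges (for $w$), changes the $\mathbb Z_2$-coordinate, and hence so does the result. Thus $d$ and $w$ are polymorphisms.
\end{proof}

\section{Conclusion}

The coincidence of strong and extreme components in Hobby-McKenzie varieties is one instance of a more general property. Every finite weakly connected reflexive digraph mapped into a compatible digraph can be contracted there to a point, and for strongly connected digraphs the contraction can be made along double edges. For smooth digraphs of algebraic length 1, the contraction still exists in the exponential digraph. Each version characterizes Hobby-McKenzie varieties, and all of them rest on the fact that these varieties satisfy a loop identity.

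Theorem \ref{main} and Proposition \ref{sharp} determine exactly the finite smooth digraphs $\rel H$ for which the weak and the strong versions hold. We do not know which digraphs $\rel H$ with sources or sinks satisfy the weak version, and we have not estimated the lengths of the contracting paths.

\end{document}
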